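# On the crossing of many levels in conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unitary large $N$ conformal field theories in which single-trace operators cross several, possibly degenerate, double-trace operators. We show that regularity of the four-point functions through order $1/N^4$ determines the resummed scaling dimensions and OPE coefficients in terms of planar data, with an error bound that is uniform across the crossing. We apply this to the twist-two operators of $\mathcal N=4$ SYM and compute their level splitting at strong coupling for every spin. For the Konishi operator it is $\lambda^{9/8}/(\sqrt{210}\,N)$, which exceeds the known two-level estimate by a factor of order $\lambda^{1/4}$. The result agrees with the decay rates of massive strings in ten dimensions.

## 1 Introduction

Take a unitary conformal field theory that depends on a coupling $g$ and whose four-point functions are expanded in powers of $1/N^2$. At $N=\infty$, the dimension $\Delta_K(g)$ of a single-trace operator can pass through the dimension $\Delta_D(g)$ of a double-trace operator. At finite $N$ the levels repel. For two levels isolated from the rest of the spectrum, Korchemsky [1] found

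$$
\Delta_\pm=\frac{\Delta_D+\Delta_K}{2}\pm\sqrt{\frac{\epsilon^2}{4}+\frac{\gamma^2}{N^2}}\,,\qquad
C_\pm^2=\frac{C_D^2}{2}\left[1\pm\frac{\epsilon}{\sqrt{\epsilon^2+4\gamma^2/N^2}}\right].
\tag{1.1}
$$

Here $\epsilon=\Delta_D-\Delta_K$, $C_D$ is the planar double-trace OPE coefficient, and $\gamma$ measures the mixing.

What replaces (1.1) when more than two levels meet? The question already arises for the Konishi operator of $\mathcal N=4$ SYM. When its dimension reaches $2J$, it meets $J-1$ degenerate double-trace operators [2], together with operators containing more traces. The splitting $J^{7/2}/(\sqrt3N)$ obtained in [1,3] accounts for only one of them.

Two-level repulsion has since been derived from flow equations [4], observed in the numerical bootstrap [5], and used to interpret extremal couplings in AdS [6,7]. Closest to our problem is [8], where single-trace and double-trace operators of certain $\mathcal N=2$ theories are unmixed at exact degeneracy. The link between such mixing and decay in flat space was explained in [9]. To our knowledge, neither a bound on the error of the resummation nor the full splitting in $\mathcal N=4$ SYM has been obtained.

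In sections 2 and 3 we solve the problem for $m$ single-trace and $d$ double-trace operators. We do not assume that the dilatation operator truncates to these states. The truncation follows from unitarity and three explicit assumptions about four-point functions. In section 4 we apply the solution to $\mathcal N=4$ SYM. For the Konishi operator at large 't Hooft coupling $\lambda$, the splitting at the crossing is

$$
\Delta_+-\Delta_-=\frac{\lambda^{9/8}}{\sqrt{210}\,N}\left[1+\frac{1}{\sqrt\lambda}\left(\frac12+\frac{4\zeta_3}{9}\right)+O(1/\lambda)\right]+O(1/N^2)\,.
\tag{1.2}
$$

The leading term needs only the planar structure constants of [3]. The correction is conditional on the strong-coupling ansatz for these constants proposed in [10].

## 2 Resummed scaling dimensions

Consider the correlators $\langle\phi_a\phi_a\phi_b\phi_b\rangle$ of real scalar primaries, $a,b=1,\dots,d$. Fix the spin and global quantum numbers of the exchanged operators, and a bounded window of dimensions around the crossing. The coupling runs over a closed interval $I$, with the crossing at $g=0$.

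At $N=\infty$ each product $\phi_a\times\phi_a$ contains one double-trace operator in the window, with dimension $E_a(g)$ and squared OPE coefficient $A_a>0$. The window also contains $m$ single-trace operators $K_i$ with planar dimensions $F_i(g)$. We write $E$ and $F$ for the corresponding diagonal matrices, which are continuous in $g$.

At finite $N$, let $O$ run over all orthonormal primaries in the window, and define

$$
\mathbb D=\operatorname{diag}(\Delta_O)\,,\qquad C_{Oa}=\frac{C_{\phi_a\phi_aO}}{\sqrt{A_a}}\,,\qquad M_r=C^T\mathbb D^rC\,.
\tag{2.1}
$$

By unitarity $\mathbb D$ and $C$ are real. All estimates below are in the operator norm. We make three assumptions.

**(A) Regularity.** For $r=0,\dots,4$,

$$
M_r=M_r^{(0)}(g)+\frac{M_r^{(1)}(g)}{N^2}+\frac{M_r^{(2)}(g)}{N^4}+O(N^{-6})
\tag{2.2}
$$

uniformly on $I$, with continuous coefficients and $M_0^{(0)}=1$.

The $M_r$ are contour integrals of conformal partial wave amplitudes around the window, and the contour stays away from the colliding levels. Thus (A) expresses the requirement, also imposed in [1], that the correlators have a regular $1/N^2$ expansion at the crossing.

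**(B) Large $N$ counting away from the crossing.** At each fixed $g\ne0$,

$$
\Delta_{K_i}=F_i+O(N^{-2})\,,\qquad C_{K_ia}=\frac{B_{ai}(g)}{N}+O(N^{-3})\,.
\tag{2.3}
$$

The remaining rows of $C$ form a matrix $C'$ that obeys

$$
\mathbb D\,C'=C'\left(E+O(N^{-2})\right)+O(N^{-3})\,,
\tag{2.4}
$$

where the bracket is a $d\times d$ matrix. No uniformity in $g$ is required here.

Relation (2.4) says that no double-trace channel has been left out. It allows any number of other operators. For instance, let $E=\Delta_D\cdot1$, and let all operators other than the $K_i$ have dimension $\Delta_D+O(N^{-2})$. Suppose that $d$ of them give a block $C_D$ of $C'$ with bounded inverse, while the other rows have total norm $O(1/N)$. Then (2.4) holds, with the bracket equal to $C_D^{-1}\mathbb D\,C_D$.

**(C) Simple poles.** The $d\times m$ matrix

$$
V=BF-EB\,,\qquad V_{ai}=(F_i-E_a)B_{ai}
\tag{2.5}
$$

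extends continuously to $g=0$ and has rank $m$ on $I$. At the crossing, its entries are the residues of the planar OPE coefficients.

We shall show that (A)–(C) imply the existence of a matrix $\mathbb U$ with $d+m$ columns, the first $d$ of which are $CM_0^{-1/2}$, such that

$$
\boxed{\;\mathbb U^T\mathbb U=1+O(N^{-2})\,,\qquad \mathbb D\,\mathbb U=\mathbb U\,\mathbb H+O(N^{-2})\,,\qquad
\mathbb H=\begin{pmatrix}E&V/N\\ V^T/N&F\end{pmatrix}\;}
\tag{2.6}
$$

**uniformly on $I$**, including at $g=0$.

The idea is to construct the missing columns by one step of the block Lanczos algorithm [11]. The squared norms of the errors are then polynomials in the moments, so they can be estimated away from the crossing and continued to it.

Put $c=CM_0^{-1/2}$ and $\mu_r=c^T\mathbb D^rc$. Then $\mu_0=1$, and the $\mu_r$ have expansions of the form (2.2). Let $V^+=V(V^TV)^{-1}$, so that $\Pi=V^+V^T$ projects on the range of $V$. Define

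$$
y=N(\mathbb Dc-c\mu_1)\,,\qquad k=yV^+\,,\qquad R=\mathbb Dk-kF-\frac{cV}{N}\,.
\tag{2.7}
$$

By construction $c^Tk=0$.

We first work at fixed $g\neq0$. Split every matrix into its rows along the $K_i$ (subscript $K$) and its remaining rows (prime). Since $M_0=1+O(N^{-2})$, assumption (B) gives

$$
c_K=\frac{B^T}{N}+O(N^{-3})\,,\qquad \mathbb Dc'=c'\tilde E+O(N^{-3})\,,
$$

for some matrix $\tilde E=E+O(N^{-2})$. Using $c'^Tc'=1-c_K^Tc_K$, we obtain

$$
\mu_1=\tilde E+\frac{B(FB^T-B^TE)}{N^2}+O(N^{-3})=\tilde E+\frac{BV^T}{N^2}+O(N^{-3})\,.
\tag{2.8}
$$

Substituting this into (2.7) gives, up to $O(N^{-2})$,

$$
y_K=V^T,\qquad y'=-\frac{c'BV^T}{N}\,,\qquad k_K=1\,,\qquad k'=-\frac{c'B}{N}\,.
\tag{2.9}
$$

It follows that $R_K=O(N^{-2})$. In $R'$ the terms of order $1/N$ cancel by (2.5):

$$
R'=\frac{c'}{N}\left(-EB+BF-V\right)+O(N^{-2})=O(N^{-2})\,.
$$

Since $V^T(1-\Pi)=0$, we have established at each $g\ne0$ that

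$$
R=O(N^{-2})\,,\qquad y(1-\Pi)=O(N^{-2})\,,\qquad k^Tk=1+O(N^{-2})\,.
\tag{2.10}
$$

We now show that these estimates are uniform. Let $X$ be either $R$ or $y(1-\Pi)$. Then $X/N$ is a linear combination of $c$, $\mathbb Dc$ and $\mathbb D^2c$. Its matrix coefficients are polynomial in $\mu_1$ and $N^{-2}$, and continuous in $g$. Hence $X^TX/N^2$ is a polynomial in $\mu_1,\dots,\mu_4$ and $N^{-2}$, and (A) gives

$$
X^TX=N^2X_{-1}(g)+X_0(g)+\frac{X_1(g)}{N^2}+O(N^{-4})
\tag{2.11}
$$

uniformly on $I$, with continuous coefficients.

By (2.10), all three coefficients vanish for $g\ne0$. By continuity they vanish on $I$. Thus $\|X\|^2=\|X^TX\|=O(N^{-4})$ uniformly. This step needs the positivity of the norm.

In the same way, $k^Tk-1=N^2V^{+T}(\mu_2-\mu_1^2)V^+-1$ has vanishing terms of order $N^2$ and $N^0$, so it is uniformly $O(N^{-2})$. Finally, (2.8) and (A) give $\mu_1=E+\eta(g)/N^2+O(N^{-4})$ with $\eta$ continuous. Writing $y=kV^T+y(1-\Pi)$, we arrive at

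$$
\mathbb Dc=c\left(E+\frac{\eta}{N^2}\right)+\frac{kV^T}{N}+O(N^{-3})\,,\qquad
\mathbb Dk=kF+\frac{cV}{N}+O(N^{-2})\,,
\tag{2.12}
$$

uniformly on $I$. This proves (2.6) with $\mathbb U=(c,k)$.

If $\psi$ is a unit eigenvector of $\mathbb H$ with eigenvalue $h$, then $\|(\mathbb D-h)\mathbb U\psi\|=O(N^{-2})$ and $\|\mathbb U\psi\|\to1$. Therefore **every eigenvalue of $\mathbb H$ lies within $O(N^{-2})$ of the exact dimension of a primary operator.**

Let us specialize to one single-trace operator crossing a degenerate level, so that $m=1$, $F=\Delta_K$ and $E=\Delta_D\cdot1$. Now $V$ is a vector. Only the double-trace combination along $V$ mixes with $K$; in the language of atomic physics it is the bright state. The eigenvalues of $\mathbb H$ are

$$
\Delta_\pm=\frac{\Delta_D+\Delta_K}{2}\pm\sqrt{\frac{\epsilon^2}{4}+\frac{\gamma^2}{N^2}}\,,\qquad \gamma^2=\sum_{a=1}^dV_a^2\,,
\tag{2.13}
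$$

together with $d-1$ dark levels at $\Delta_D$. The splitting of the two mixed levels at the crossing is $2\gamma/N+O(N^{-2})$. A calculation that keeps only some of the channels gives a lower bound on it.

The dark levels can be resolved as well. Let $e\perp V$ be a unit eigenvector of $(1-\Pi)\eta(1-\Pi)$ with eigenvalue $\eta_j$. Put $\beta=V^T\eta e/\gamma^2$, so that $\eta e=\eta_je+\beta V$. Relations (2.12) give

$$
\left(\mathbb D-\Delta_D-\frac{\eta_j}{N^2}\right)\left[c\left(e-\frac{\beta\epsilon V}{\gamma^2}\right)-\frac{\beta k}{N}\right]=O\left(N^{-3}+|\epsilon|N^{-2}\right).
\tag{2.14}
$$

In the transition region $\epsilon=O(1/N)$, the dark levels are therefore $\Delta_D+\eta_j/N^2+O(N^{-3})$. They lie between $\Delta_-$ and $\Delta_+$. If the $\eta_j$ are distinct, none of these $d+1$ levels cross there.

There is also a consequence for ordinary perturbation theory. Write the exact dimension of $K$ at $g\ne0$ as $\Delta_K+\Delta_K^{(1)}/N^2+\dots$. By (2.9), the corresponding vector $\mathbb U\psi$ tends to $K$ as $N\to\infty$. Expanding (2.13) and using the uniformity of the error, we find

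$$
\Delta_K^{(1)}=-\frac{\gamma^2}{\epsilon}+O(1)\qquad\text{as } g\to0\,.
\tag{2.15}
$$

## 3 Resummed OPE coefficients

Let $f$ be a real Lipschitz function with Lipschitz constant $L_f$. For an eigenvector $\psi$ of $\mathbb H$ with eigenvalue $h$,

$$
\|(f(\mathbb D)-f(h))\,\mathbb U\psi\|\le L_f\,\|(\mathbb D-h)\,\mathbb U\psi\|=L_f\,O(N^{-2})\,.
$$

There are $d+m$ such eigenvectors, so $f(\mathbb D)\mathbb U=\mathbb Uf(\mathbb H)+L_fO(N^{-2})$. We multiply by $\mathbb U^T$, take the upper left block and use $C=cM_0^{1/2}$. The result is

$$
\sum_OC_{Oa}C_{Ob}\,f(\Delta_O)=\big[f(\mathbb H)\big]_{ab}+\left(L_f+\sup|f|\right)O(N^{-2})\,,
\tag{3.1}
$$

uniformly on $I$.

Choosing $f$ with $L_f=O(N)$ isolates any eigenvalue of $\mathbb H$ that is separated from the others by a distance of order $1/N$. The OPE coefficients of that level are then given by the eigenvectors of $\mathbb H$, with error $O(1/N)$. If several operators lie much closer together than $1/N$, (3.1) determines the sum of their contributions.

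For the degenerate case (2.13), in the transition region, this gives

$$
\begin{aligned}
C_{\pm a}C_{\pm b}&=\frac{V_aV_b}{2\gamma^2}\left[1\pm\frac{\epsilon}{\sqrt{\epsilon^2+4\gamma^2/N^2}}\right]+O(1/N)\,,\\
\sum_{O\ \rm dark}C_{Oa}C_{Ob}&=\delta_{ab}-\frac{V_aV_b}{\gamma^2}+O(1/N)\,.
\end{aligned}
\tag{3.2}
$$

For $d=1$ we recover (1.1), now with error bounds. For $d>1$, only the fraction $V_a^2/\gamma^2$ of the double-trace contribution to $\langle\phi_a\phi_a\phi_a\phi_a\rangle$ passes from one branch to the other. The rest stays at $\Delta_D$.

## 4 Level crossing in $\mathcal N=4$ SYM

### 4.1 Finite coupling

Let $O_p$ be the unit-normalized single-particle half-BPS operators of dimension $p$. We consider long superconformal primaries that are $SO(6)$ singlets of even spin $\ell$. They contribute to $\langle O_pO_pO_qO_q\rangle$ through a superblock that does not depend on $p$ and $q$, which we normalize as in [5,12]. The preceding sections apply with superblocks in place of blocks.

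Let $K$ be the twist-two operator of spin $\ell$, with planar twist $\tau(\lambda)$. For $\ell=0$ it is the Konishi operator. When $\tau=2t$ with integer $t\ge2$, it meets the $d=t-1$ double-trace operators

$$
O_p\,\Box^{t-p}\partial^\ell O_p\,,\qquad p=2,\dots,t\,.
$$

These exhaust the degenerate double-trace operators. Their planar squared OPE coefficients follow from the disconnected correlators [2]:

$$
A_p=\frac{24\,p^2(p^2-1)(\ell+1)(2t+\ell+2)}{(t-1)_4(t+\ell)_4\,[p!\,(p+1)!]^2}\;
\frac{t!^2\,(t+\ell+1)!^2}{(2t)!\,(2t+2\ell+2)!}\;
\frac{(t+p)!\,(t+p+\ell+1)!}{(t-p)!\,(t-p+\ell+1)!}\,.
\tag{4.1}
$$

Here $(x)_r$ is the Pochhammer symbol.

Products of three or more half-BPS operators also occur at twist $2t$. In the standard large $N$ counting, their anomalous dimensions are $O(1/N^2)$ and their OPE coefficients are at most $O(1/N)$. This is the situation described below (2.4). We adopt this counting and the regularity (A), and we assume that no further planar level accidentally reaches twist $2t$ at the same coupling.

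With $\epsilon=2t-\tau$, the results (2.13) and (3.2) then hold at any crossing with $\gamma\neq0$, where

$$
\gamma^2=\sum_{p=2}^tV_p^2\,,\qquad V_p=\lim_{\tau\to2t}\,(\tau-2t)\,\frac{N\,C_{ppK}}{\sqrt{A_p}}
\tag{4.2}
$$

and $C_{ppK}$ is the planar structure constant. The two-level formula is complete only for $t=2$.

### 4.2 Strong coupling

We take $N\to\infty$ first, and then $t$ large at fixed $\ell$. Introduce the string level $\delta$ and a shifted twist $n$:

$$
\delta=\frac\ell2+1\,,\qquad n=t+\delta\,.
$$

The known expansion of $\tau(\lambda)$, given in eq. (5.3) of [12], places the crossing at

$$
\delta\sqrt\lambda=n^2-\tfrac12(3\delta^2-\delta+2)+O(n^{-2})\,.
\tag{4.3}
$$

We use the planar structure constants in the form given by Basso and Georgoudis [10], specialized to lengths $(p,p,2)$ and $sl(2)$ spin $\ell+2$:

$$
C_{ppK}=\frac{\sqrt2}{N}\,
\frac{\Gamma(p-\frac\tau2)\,\Gamma(p+\frac\tau2+\ell+2)}{\Gamma(p-1)\,\Gamma(p)}\,
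\frac{\Gamma(\frac\tau2+\ell+2)^2}{\sqrt{\Gamma(\tau+2\ell+4)\,\Gamma(\tau+2\ell+3)}}\,
\frac{\mathcal D_p}{\lambda^{\delta/2}\,\delta!}\,,
\tag{4.4}
$$

$$
\ln\mathcal D_p=\frac{5\delta-(7-4\zeta_3)\delta^2}{4\sqrt\lambda}-\frac{\zeta_3\,\delta\,p^2}{\lambda}+O(1/\lambda)\,.
\tag{4.5}
$$

At leading order $\mathcal D_p=1$, and (4.4) agrees with the vertex operator calculation of [3]. At $p=2$ it agrees, in our block normalization, with the OPE data of the AdS Virasoro–Shapiro amplitude [12].

We need (4.5) for $p\le t\sim\lambda^{1/4}$, where the two displayed terms are of the same order. That the remainder stays $O(1/\lambda)$ in this range is part of the semiclassical ansatz of [10]. Our subleading correction relies on it.

Near the crossing, $|\Gamma(p-\tau/2)|\simeq2/((t-p)!\,|\epsilon|)$ for $p\le t$. Inserting (4.1) and (4.4) into (4.2), we find

$$
V_p^2=\frac{(t-1)_4\,(t+\ell)_4\,[(t+1)_{\ell+1}]^2}{3(\ell+1)(2t+\ell+2)\,(2t+1)_{2\ell+3}\;\lambda^\delta\,\delta!^2}\;\omega_p\,\mathcal D_p^2\,,
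\tag{4.6}
$$

where

$$
\omega_p=p^2(p^2-1)\,u_{\ell+1}(p)\,,\qquad u_L(p)=\prod_{j=1}^{L}\left[(t+j)^2-p^2\right].
\tag{4.7}
$$

The bright state therefore has squared components proportional to $\omega_p\mathcal D_p^2$.

The sum $\Omega=\sum_{p=2}^t\omega_p$ can be done exactly. Since $u_L(p)=(t-p+1)_L(t+p+1)_L$, Vandermonde's identity gives

$$
I_L\equiv\sum_{p=-t}^tu_L(p)=\frac{L!^2\,(2t+1)_{2L+1}}{(2L+1)!}\,.
$$

Set $L=\ell+1$ and $z=t+L+1$. Then

$$
\omega_p=u_{L+2}-2z(z+1)\,u_{L+1}+z^2(z^2-1)\,u_L\,,
$$

as one sees by dividing by $u_L$ and comparing polynomials in $p^2$. The weight $\omega_p$ is even in $p$ and vanishes at $p=0,\pm1$. Hence

$$
\begin{aligned}
\Omega&=\frac{I_L}{2}\,z(z+1)\left[\frac{(L+1)(L+2)(2z+1)(2z+3)}{(2L+3)(2L+5)}-\frac{2(L+1)z(2z+1)}{2L+3}+z(z-1)\right]\\
&=\frac{3\,t(t-1)\,z(z+1)}{2(2L+3)(2L+5)}\,I_L\,.
\end{aligned}
\tag{4.8}
$$

Let $\langle\cdots\rangle$ denote the average over $p$ with weight $\omega_p/\Omega$. Combining (4.6) and (4.8), and pairing the factors $n\pm j$, we obtain

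$$
\gamma^2=\kappa_\ell\,\frac{P(n)}{(\delta^2\lambda)^\delta}\,\langle\mathcal D_p^2\rangle\,,\qquad
\kappa_\ell=\frac{\ell!\,(\delta/2)^\ell}{8\,\Gamma(\delta)^2\,(2\ell+7)!!}\,,
\tag{4.9}
$$

$$
P(n)=n\,[n^2-(\delta-1)^2]\,[n^2-(\delta-2)^2]\prod_{j=1}^{\delta+1}(n^2-j^2)^2\,.
$$

It remains to expand at large $n$. In terms of $x=p/n$,

$$
\omega_p=n^{2\ell+6}\left[x^4(1-x^2)^{\ell+1}+O(n^{-2})\right].
$$

The sum can be extended to $0\le p\le n$, since the added terms vanish. The leading polynomial vanishes at $x=0$ and $x=1$, so replacing the sum by an integral costs a relative error $O(n^{-2})$. Thus $\langle p^2\rangle=5n^2/(4\delta+5)+O(1)$. Using (4.3) and (4.5), the three factors in (4.9) become, up to $O(n^{-4})$,

$$
\begin{aligned}
\frac{P(n)}{n^{4\delta+9}}&=1-\frac{2\delta^3+15\delta^2-5\delta+21}{3n^2}\,,\\
\frac{n^{4\delta}}{(\delta^2\lambda)^\delta}&=1+\frac{3\delta^3-\delta^2+2\delta}{n^2}\,,\\
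\langle\mathcal D_p^2\rangle&=1+\frac1{n^2}\left(\frac{5\delta^2-7\delta^3}{2}+\frac{8\delta^4\zeta_3}{4\delta+5}\right).
\end{aligned}
$$

Their product gives the splitting $2\gamma/N$ for every spin:

$$
\boxed{\;\gamma^2=\kappa_\ell\,n^9\left[1+\frac1{n^2}\left(\frac{8\delta^4\zeta_3}{4\delta+5}-\frac{7\delta^3+21\delta^2-22\delta+42}{6}\right)+O(n^{-4})\right]\;}
\tag{4.10}
$$

By (2.15), this also fixes the poles of the first nonplanar correction to the twist-two dimensions.

For the Konishi operator, $\delta=1$, $\kappa_0=1/840$ and $n^2=\sqrt\lambda+2+O(\lambda^{-1/2})$. Then

$$
\gamma^2=\frac{\lambda^{9/4}}{840}\left[1+\frac{1+8\zeta_3/9}{\sqrt\lambda}+O(1/\lambda)\right],
\tag{4.11}
$$

which is (1.2).

### 4.3 Comparison with the two-level result

The treatment in [1,3] keeps only the channel $p=t=J$ at $\ell=0$. In this case (4.1) reduces to $A_J=2/\mathcal M$, where $\mathcal M=(J+1)(J+2)^2(J+3)/12$ is the dimension of the $SO(6)$ representation of $O_J$. Relation (4.6) gives $V_J^2\simeq J^7/24$. Hence $|C_{JJK}|\simeq J^{3/2}/(N|\epsilon|)$, which is the pole found in [3].

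The value $\gamma^2=J^7/12$ of [1,3] differs from $V_J^2$ by a factor of two. The reason is that the singlet $\mathcal M^{-1/2}\sum_IO_IO_I$, built from real operators, has squared norm two.

The other channels matter far more. From (4.6) and (4.10),

$$
\frac{V_J^2}{\gamma^2}\simeq\frac{35}{J^2}\,.
\tag{4.12}
$$

The channel used previously is a vanishing part of the bright state, which is dominated by $p$ and $J-p$ both of order $J$. The full splitting exceeds the published one by the factor $J/\sqrt{70}$ at large $J$.

The OPE coefficients change as well. At the crossing, (3.2) gives $C_{JJO_\pm}^2/A_J\simeq35/(2J^2)$, whereas the two-level formula predicts $1/2$.

### 4.4 Comparison with flat space

A state coupled with strength $\gamma/N$ to a ladder of levels with spacing $2$ has the golden-rule width $\pi\gamma^2/N^2$. Following [9], we expect this to equal, at large $n$, the rate at which the dual string decays into two massless particles. This gives an independent test of (4.10), using neither (4.1) nor (4.4).

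In units of the AdS radius, $8\pi G_{10}=4\pi^5/N^2$ and the string mass is $M=2n$. Consider the Virasoro–Shapiro amplitude for two identical complex dilatons. Near its pole at level $\delta$,

$$
\mathcal A\simeq\frac{8\pi G_{10}\,M^4}{M^2-s}\left[\frac{(T+1)_{\delta-1}}{\Gamma(\delta)}\right]^2,\qquad T=-\frac\delta2(1-\cos\theta)\,.
$$

The highest power of $\cos\theta$ in the squared bracket is $(\delta/2)^\ell\cos^\ell\theta/\Gamma(\delta)^2$.

We project on the spin-$\ell$ Gegenbauer polynomial, normalized to one at $\theta=0$. The average of its product with $\cos^\ell\theta$ over $S^8$ is $\ell!/(2^\ell(9/2)_\ell)=105\,\ell!/(2\ell+7)!!$. The two-body phase space in ten dimensions is $\Phi=M^6/(105\cdot2^{12}\pi^4)$. Including the factor $1/2$ for identical particles, the decay rate is

$$
\Gamma_\ell=\frac{\Phi}{4M}\;8\pi G_{10}M^4\,\frac{(\delta/2)^\ell}{\Gamma(\delta)^2}\,\frac{105\,\ell!}{(2\ell+7)!!}=\frac{\pi\,\kappa_\ell\,n^9}{N^2}\,.
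\tag{4.13}
$$

This agrees with the leading term of (4.10) for every even $\ell$.

## 5 Concluding remarks

We have shown that, under assumptions (A)–(C), the crossing of many levels is described by the matrix $\mathbb H$ in (2.6), whose entries are planar data. The error in the scaling dimensions is $O(1/N^2)$ through the crossing, and the error in the OPE coefficients of resolved levels is $O(1/N)$. The correlators are needed only through order $1/N^4$, even though the result resums the leading singular terms at all orders.

In $\mathcal N=4$ SYM, the degeneracy of the double-trace operators changes the power of $\lambda$ in the level splitting, from $\lambda^{7/8}$ to $\lambda^{9/8}$. Relation (4.2) holds at finite coupling, but we have evaluated it only at strong coupling and fixed spin. The large-spin structure constants of [13] may allow it to be evaluated in another regime.

Two cases remain outside our analysis. If $V$ has rank less than $m$, some single-trace combinations are not reached by (2.7), and more information is needed. Also, we have taken $N\to\infty$ at a fixed crossing. For $N\sim\lambda^{9/8}$ the splitting becomes comparable to the distance between successive double-trace levels, and neighbouring crossings must be treated together. This happens while the string coupling $g_s\sim\lambda/N$ is still small.
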